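\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ctw}{\mathbf{ctw}}
\DeclareMathOperator{\cut}{\mathsf{cut}}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\himmt}{\textsc{$H$-hitting Immersions in Tournaments}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Polynomial kernel for immersion hitting in tournaments:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
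\noindent Bo\.zyk and Pilipczuk proved that for each fixed simple digraph $H$ without isolated vertices, deciding whether $k$ arcs of a tournament suffice to hit all immersions of $H$ admits a kernel of size polynomial in $k$. We give a short proof of this theorem. It uses one reduction rule, which deletes some vertices and reverses a bounded number of arcs, and it needs neither protrusion replacement nor Simon factorization.
\end{abstract}

\section{Introduction}

A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that turns every instance into an equivalent one of size bounded in terms of the parameter. It is \emph{polynomial} if this bound is. For deletion problems, a common route to a polynomial kernel is \emph{protrusion replacement}, introduced by Bodlaender et al.~\cite{Meta}. One classifies the simple, loosely attached pieces of an instance by their behavior, and exchanges a large piece for a small representative of its class. This method underlies the kernels of Fomin et al.~\cite{FLMS} for hitting minors and of Giannopoulou et al.~\cite{Linear} for hitting immersions in undirected graphs.

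Among directed graphs, \emph{tournaments} have a structure theory that supports such arguments. Chudnovsky, Fradkin, and Seymour~\cite{CFS} showed that tournaments excluding a fixed immersion have bounded \emph{cutwidth}, and Chudnovsky and Seymour~\cite{CS} showed that immersion is a well-quasi-order on tournaments. Quantitative and algorithmic aspects of the theory are developed by Fomin and Pilipczuk~\cite{FoPi}. Building on it, Bo\.zyk and Pilipczuk~\cite{BP} adapted protrusion replacement to tournaments and obtained a polynomial kernel for hitting immersions. The purpose of this paper is to reach their result by a more direct argument.

\subparagraph*{Our contribution.}
For a fixed digraph $H$, the problem is as follows.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\himmt\\[3pt]
\textbf{Input:} A tournament $T$ and a positive integer $k$, which is the parameter.\\
\textbf{Question:} Can at most $k$ arcs be deleted from $T$ so that no immersion of $H$ remains?}}
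\end{center}

\begin{theorem}[Bo\.zyk and Pilipczuk~\cite{BP}]\label{thm:main}
Let $H$ be a simple digraph without isolated vertices. There are a constant $C$ and a polynomial-time algorithm that transforms any instance $(T,k)$ of \himmt{} into an equivalent instance $(T',k)$ with $|T'|\leq C\cdot k^C$.
\end{theorem}

Our algorithm shrinks a large instance in three steps.
\begin{itemize}
\item Using Menger's theorem, we find a long \emph{corridor}. This is a sequence of vertex sets between which all arcs go forward, except for the arcs of a bounded number of arc-disjoint paths, the \emph{strands}, that run backward through the whole sequence.
\item Only boundedly many linkage problems can arise when a model of $H$ meets a segment of the corridor. By passing to smaller and smaller segments, we find $6k+4$ consecutive ones such that every linkage problem solvable within their union is solvable within each of them.
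\item We delete a piece of the first segment and shortcut the strands across the gap.
\end{itemize}

The proof in~\cite{BP}, the only earlier one we know of, encodes partial immersions by types, proves that types compose, and applies Simon factorization~\cite{Simon} to the resulting monoid. It then bounds the number of solution arcs at a protrusion, refines the types by deletion costs, and substitutes a representative. The strands make these steps unnecessary, for two reasons. First, the reduced tournament is immersed in the original one, so one direction of the equivalence is immediate and no representatives are needed. Second, a model can be carried along the strands from a segment into a subsegment, so we never compose two types. What remains is a single rerouting argument, Lemma~\ref{lem:up}. Apart from Menger's theorem, we rely only on the cutwidth bound and on an algorithm for arc-disjoint paths in tournaments; both kinds of tool are also used in~\cite{BP}.

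Several ideas are borrowed. From~\cite{BP} come the opening step of Lemma~\ref{lem:corridor}, which isolates an interval of constant cutwidth, the rerouting of forward arcs through \emph{pivots}, and the plan of trading solution arcs for boundary arcs and moving a model into an untouched interval. Linked orderings of tournaments go back to Chudnovsky and Seymour~\cite{CS}, and Barbero, Paul, and Pilipczuk~\cite{BPP} used them in a Turing kernel for cutwidth. Removing the piece between two linked cuts is the method by which Lagergren~\cite{Lagergren} and Giannopoulou et al.~\cite{Obstructions} bounded the sizes of obstructions in undirected graphs.

The degree of our polynomial bound is $2^{\Oh(m^4)}$, where $m$ is the number of arcs of $H$. We do not settle the question from~\cite{BP} of whether the degree can be made independent of $H$.

\section{Preliminaries}

We write $[n]\coloneqq\{1,\ldots,n\}$, and an \emph{interval} is a nonempty set of consecutive integers. Digraphs have no loops and no parallel arcs, but may have pairs of opposite arcs. A digraph $D$ has $|D|$ vertices and $\|D\|$ arcs, forming sets $V(D)$ and $A(D)$. Paths and walks are directed and may consist of a single vertex; a path does not repeat vertices. A \emph{tournament} has exactly one arc between any two vertices.

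\subparagraph*{Cutwidth.}
Given an ordering $v_1,\ldots,v_r$ of the vertices of a tournament $T$, let $\cut[\alpha]$ be the set of arcs from $\{v_{\alpha+1},\ldots,v_r\}$ to $\{v_1,\ldots,v_\alpha\}$. The \emph{width} of the ordering is $\max_\alpha|\cut[\alpha]|$, and the \emph{cutwidth} $\ctw(T)$ is the least width of an ordering. An ordering is \emph{sorted} if indegrees do not decrease along it. The first part of the next lemma is due to Fradkin, and the counting in its proof appears in~\cite{BPP}.

\begin{lemma}\label{lem:sorted}
Let $v_1,\ldots,v_r$ be a sorted ordering of a tournament $T$.
\begin{enumerate}[label=(\roman*),nosep]
\item Its width is $\ctw(T)$.
\item If $\alpha\leq\beta$ and $|\cut[\gamma]|\geq\mu$ whenever $\alpha\leq\gamma\leq\beta$, then there are $\mu$ arc-disjoint paths from $\{v_{\beta+1},\ldots,v_r\}$ to $\{v_1,\ldots,v_\alpha\}$.
\end{enumerate}
\end{lemma}
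\begin{proof}
The number of arcs entering a set $U\subseteq V(T)$ is the sum of the indegrees of its vertices minus $\binom{|U|}{2}$. Among sets of a given size, the prefix of the sorted ordering minimizes this number. This proves~(i). If $U$ contains $v_1,\ldots,v_\alpha$ and avoids $v_{\beta+1},\ldots,v_r$, then $\alpha\leq|U|\leq\beta$, so at least $\mu$ arcs enter $U$. Now (ii) follows from Menger's theorem.
\end{proof}

\subparagraph*{Immersions.}
A \emph{model} $\phi$ of a digraph $G$ in a digraph $D$ maps $V(G)$ injectively to $V(D)$, and maps each arc $(x,y)$ of $G$ to a path from $\phi(x)$ to $\phi(y)$, so that these paths are pairwise arc-disjoint. Pairwise arc-disjoint walks serve equally well, since each can be trimmed to a path. If there is a model, then $G$ is \emph{immersed} in $D$; otherwise $D$ is \emph{$G$-free}. We use two published results.

\begin{theorem}[Fomin and Pilipczuk~{\cite[Theorem~7.3]{FoPi}}]\label{thm:ctw}
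There is an integer $d$ such that for every digraph~$G$, every $G$-free tournament has cutwidth at most $d(|G|+\|G\|)^2$.
\end{theorem}

\begin{theorem}[Fradkin and Seymour~\cite{FS}]\label{thm:paths}
For fixed $t$, the following can be decided in polynomial time. Given a tournament and vertices $u_1,v_1,\ldots,u_t,v_t$, not necessarily distinct, are there arc-disjoint paths $P_1,\ldots,P_t$ with $P_i$ leading from $u_i$ to $v_i$?
\end{theorem}

From now on $H$ is fixed as in Theorem~\ref{thm:main}. We assume it is nonempty, as otherwise all instances are negative. A \emph{solution} in $T$ is a set $F\subseteq A(T)$ such that $T-F$ is $H$-free. We set
\[c\coloneqq d(|H|+\|H\|)^2.\]

\subparagraph*{Monotone functions on intervals.}
The following simple descent takes the place of Simon factorization. We shall apply it twice.

\begin{lemma}\label{lem:descent}
Let $N,\ell,t$ be positive integers and let $Z$ be an interval of size $\ell N^{t+1}$. Let $f$ map the subintervals of $Z$ to $\{0,\ldots,t\}$ so that $Y'\subseteq Y$ implies $f(Y')\leq f(Y)$. Then with $\Oh(tN)$ evaluations of $f$ one can find an interval $Y\subseteq Z$ and its partition into consecutive intervals $Y_1,\ldots,Y_N$, each of size at least $\ell$, such that $f(Y_i)=f(Y)$ for all $i\in[N]$.
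\end{lemma}
\begin{proof}
Start with $Y=Z$ and split $Y$ into $N$ intervals of equal size. If $f$ is smaller on one of them than on $Y$, make it the new $Y$ and repeat. This happens at most $t$ times, so $|Y|$ is always a multiple of $\ell N$.
\end{proof}

\section{Corridors and patterns}

We begin with the structure on which the reduction rule acts.

\begin{definition}
A \emph{corridor} of \emph{length} $n\geq1$ in a tournament $T$ consists of a partition of $V(T)$ into \emph{cells} $V_0,\ldots,V_{n+1}$, where $V_1,\ldots,V_n$ are nonempty, and a family $\Q$ of at most $c$ arc-disjoint paths, called \emph{strands}, such that:
\begin{enumerate}[label=(C\arabic*),nosep]
\item\label{C1} every strand starts in $V_{n+1}$ and ends in $V_0$, and each of its arcs either lies inside a cell or leads from some $V_{i+1}$ to $V_i$;
\item\label{C2} every arc from $V_j$ to $V_i$ with $i<j$ lies on a strand, unless $(i,j)=(0,n+1)$.
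\end{enumerate}
\end{definition}

Nothing is assumed about the arcs between $V_0$ and $V_{n+1}$. For all other pairs of non-consecutive cells, the two conditions give the following.
\begin{equation}\label{eq:far}
\parbox{0.85\textwidth}{If $u\in V_i$ and $v\in V_j$, where $j\geq i+2$ and $(i,j)\neq(0,n+1)$, then $(u,v)$ is an arc of $T$ and lies on no strand.}\tag{$*$}
\end{equation}

A \emph{segment} is a set $S=\bigcup_{i\in Y}V_i$ for an interval $Y\subseteq[n]$. Let $L$ and $R$ be the unions of the cells before and after $S$, respectively. By~\ref{C1}, each strand $Q$ traverses $R$, then $S$, then $L$. So it has one arc from $R$ to $S$, its \emph{entry arc}, and one arc from $S$ to $L$, its \emph{exit arc}. By~\ref{C2}, there are no other arcs from $R$ to $S$ or from $S$ to $L$. We write $\vin_S(Q)$ and $\vout_S(Q)$ for the first and the last vertex of $Q$ in $S$.

Of the interaction between a model and a segment, we record only the connections among strands and images of vertices of $H$.

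\begin{definition}
A \emph{pattern} is a pair $(X,E)$ with $X\subseteq V(H)$ and $E\subseteq(X\cup\Q)^2$. A segment $S$ \emph{realizes} it if there are an injection $\psi\colon X\to S$ and arc-disjoint paths $P_{xy}$ in $T[S]$, one for each $(x,y)\in E$, such that $P_{xy}$ leads from $\vin_S(x)$ to $\vout_S(y)$. Here $\vin_S(x)$ and $\vout_S(x)$ both mean $\psi(x)$ when $x\in X$.
\end{definition}

The number of patterns is at most the constant
\[p\coloneqq2^{|H|+(|H|+c)^2}.\]
Call consecutive segments $B_1,\ldots,B_N$ \emph{homogeneous} if every pattern realized by a segment contained in $B_1\cup\dots\cup B_N$ is, for each $i\in[N]$, also realized by a segment contained in $B_i$.

\begin{lemma}\label{lem:homogeneous}
Given $N$, $\ell$, and a corridor of length $\ell N^{p+1}$, one can find in polynomial time homogeneous segments $B_1,\ldots,B_N$, each consisting of at least $\ell$ cells.
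\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:descent} with $f(Y)$ equal to the number of patterns realized by segments contained in $\bigcup_{i\in Y}V_i$. The set of these patterns can only shrink with $Y$, so $f(Y_i)=f(Y)$ means that $Y_i$ and $Y$ have the same set. To evaluate $f$, try all segments, patterns, and injections $\psi$, and use Theorem~\ref{thm:paths}.
\end{proof}

\section{Finding corridors}

Next we show that every large positive instance has a long corridor.

\begin{lemma}\label{lem:corridor}
Let $w\coloneqq c(k+1)^2$ and $q\coloneqq(2n+1)^{2c+1}$. Given $n\geq1$ and an instance $(T,k)$ with $|T|\geq(k+1)(2w+1)(q+1)$, one can in polynomial time either conclude that the instance is negative or find a corridor of length $n$ in $T$.
\end{lemma}
\begin{proof}
In a sorted ordering of $T$, choose $k+1$ disjoint sets, each of $r\coloneqq(2w+1)(q+1)$ consecutive vertices. Suppose $T$ has a solution $F$ with $|F|\leq k$. Then the disjoint union of $k+1$ copies of $H$ is not immersed in $T$, so $\ctw(T)\leq w$ by Theorem~\ref{thm:ctw}. Moreover, some chosen set $J$ spans no arc of $F$, so $T[J]$ is $H$-free and $\ctw(T[J])\leq c$. Using Lemma~\ref{lem:sorted}(i), we test whether $\ctw(T)\leq w$ and whether some chosen set $J$ has $\ctw(T[J])\leq c$. If either test fails, the instance is negative. Otherwise we fix such a set $J$.

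Let $J^-$ and $J^+$ be the sets of vertices before and after $J$. Call a vertex of $J$ \emph{exceptional} if it has an outneighbor in $J^-$ or an inneighbor in $J^+$. The arcs witnessing this lie in two cuts, so at most $2w$ vertices are exceptional.

Now let $v_1,\ldots,v_r$ be a sorted ordering of $T[J]$. In the rest of the proof, cuts refer to this ordering of $T[J]$, and hence have size at most $c$. The non-exceptional vertices form at most $2w+1$ runs, so there is an interval $Z\subseteq[r]$ of size $q$ such that no $v_\gamma$ with $\gamma\in Z$ is exceptional. For an interval $Y\subseteq Z$, put
\[\mu(Y)\coloneqq\min_{\gamma\in Y}|\cut[\gamma]|\qquad\text{and}\qquad\nu(Y)\coloneqq\Bigl|\bigcap_{\gamma\in Y}\cut[\gamma]\Bigr|.\]
Both values lie in $\{0,\ldots,c\}$ and can only grow when $Y$ shrinks. Lemma~\ref{lem:descent}, applied to $f=2c-\mu-\nu$ with $\ell=1$, therefore gives an interval $Y$ split into $Y_1,\ldots,Y_{2n+1}$, all with the same $\mu$ and the same $\nu$ as $Y$. For $i=0,\ldots,n$, pick $\alpha_i\in Y_{2i+1}$ with $|\cut[\alpha_i]|=\mu(Y)$. The cells are
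\[V_0\coloneqq J^-\cup\{v_\gamma:\gamma\leq\alpha_0\},\quad V_i\coloneqq\{v_\gamma:\alpha_{i-1}<\gamma\leq\alpha_i\}\ \ (i\in[n]),\quad V_{n+1}\coloneqq J^+\cup\{v_\gamma:\gamma>\alpha_n\}.\]

Consider an arc of $T[J]$ from $V_j$ to $V_i$ with $j\geq i+2$. It lies in $\cut[\gamma]$ for all $\gamma\in Y_{2i+2}$. As $\nu(Y_{2i+2})=\nu(Y)$, it lies in $\cut[\gamma]$ for all $\gamma\in Y$, so it leads from $V_{n+1}$ to $V_0$.

By Lemma~\ref{lem:sorted}(ii), we can find $\mu(Y)\leq c$ arc-disjoint paths in $T[J]$ from $V_{n+1}$ to $V_0$. Each of them meets each $\cut[\alpha_i]$. These cuts have size $\mu(Y)$, so the paths cover them, and each path has exactly one arc in each of them. In particular, no path ever moves to a later cell. Discard the paths that have an arc from $V_{n+1}$ to $V_0$; such a path has no other arc between different cells. The remaining paths are the strands, and they satisfy~\ref{C1} by the previous paragraph. Finally, an arc to which~\ref{C2} applies has an end in $V_1\cup\dots\cup V_n$. This end is not exceptional, so the arc belongs to $T[J]$, hence to some $\cut[\alpha_i]$, and hence to a strand.
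\end{proof}

\section{Shortening corridors}

In this section we set
\[N\coloneqq6k+4\qquad\text{and}\qquad\ell\coloneqq c^c+\|H\|+2,\]
and consider a corridor in $T$ with homogeneous segments $B_1,\ldots,B_N$, each of at least $\ell$ cells.

\subparagraph*{The reduction rule.}
Each cell $V_i$ with $i\in[n]$ defines an equivalence relation on $\Q$, in which two strands are related if they enter $V_i$ at the same vertex. There are at most $c^c$ equivalence relations on $\Q$, so two of the first $c^c+1$ cells of $B_1$, say $V_i$ and $V_j$ with $i<j$, define the same one. Note that $V_{j+1}\subseteq B_1$. Put
\[M\coloneqq V_{i+1}\cup\dots\cup V_j\qquad\text{and}\qquad a_Q\coloneqq\bigl(\vout_{V_{j+1}}(Q),\,\vin_{V_i}(Q)\bigr)\quad\text{for }Q\in\Q.\]
The pairs $a_Q$ are distinct. Indeed, two strands with the same pair enter $V_i$ at the same vertex, hence enter $V_j$ at the same vertex, and so share their arc from $V_{j+1}$ to $V_j$. By~\eqref{eq:far}, the reverse of $a_Q$ is an arc of $T$ that lies on no strand.

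Let $T'$ be the tournament obtained from $T$ by deleting $M$ and reversing these arcs, so that every $a_Q$ becomes an arc. Then $|T'|<|T|$ and $T'-B_1=T-B_1$. Let $Q^\circ$ be the strand $Q$ with the subpath between the ends of $a_Q$ replaced by $a_Q$. The paths $Q^\circ$ are arc-disjoint paths in $T'$.

We now prove that $(T,k)$ and $(T',k)$ are equivalent.

\begin{lemma}\label{lem:down}
If $T$ has a solution of size at most $k$, then so does $T'$.
\end{lemma}
\begin{proof}
Represent each arc $a_Q$ by the subpath of $Q$ that it replaced, and every other arc of $T'$ by itself. The representing paths are pairwise arc-disjoint in $T$, because every arc of a replaced subpath has an end in $M$. Given a solution $F$ in $T$, let $F'$ consist of the arcs of $T'$ whose representing paths meet $F$. Then $|F'|\leq|F|$, and a model of $H$ in $T'-F'$ would expand to a model in $T-F$.
\end{proof}

\begin{lemma}\label{lem:up}
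If $T'$ has a solution of size at most $k$, then so does $T$.
\end{lemma}
\begin{proof}
Let $F'$ be a solution in $T'$ with $|F'|\leq k$. Group $B_2,\ldots,B_N$ into $2k+1$ consecutive triples. One of them, say $B_{b-1},B_b,B_{b+1}$, contains no end of an arc of $F'$. Let
\[S\coloneqq B_1\cup\dots\cup B_{b+1},\]
and let $L$ and $R$ be the unions of the cells before and after $S$. Entry and exit arcs will refer to $S$; they are the same for $Q$ and for $Q^\circ$. Call a strand $Q$ \emph{broken} if $Q^\circ$ contains an arc of $F'$ with an end in $S$. Define
\[F\coloneqq\{\text{arcs of $F'$ with no end in $S$}\}\cup\{\text{exit arcs of broken strands}\}.\]
As the paths $Q^\circ$ are arc-disjoint, $|F|\leq|F'|$. We claim that $F$ is a solution in $T$. Suppose that $\phi$ is a model of $H$ in $T-F$. We will turn it into a model in $T'-F'$, which is a contradiction.

\medskip\noindent\emph{The pattern of $\phi$.}
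Let $X\coloneqq\{x\in V(H):\phi(x)\in S\}$. A \emph{visit} of a path $\phi(e)$, where $e\in A(H)$, is a maximal subpath with all vertices in $S$. Its \emph{origin} is
\begin{itemize}[nosep]
\item the tail of $e$, if $\phi(e)$ starts with the visit;
\item the strand $Q$, if the visit is preceded on $\phi(e)$ by the entry arc of $Q$;
\item the symbol $\mathsf{L}$ in the remaining case, in which the visit is preceded by a vertex of $L$.
\end{itemize}
Symmetrically, its \emph{destination} is the head of $e$ if $\phi(e)$ ends with the visit, the strand $Q$ if the visit is followed by the exit arc of $Q$, and the symbol $\mathsf{R}$ if it is followed by a vertex of $R$.

Let $E$ be the set of pairs (origin, destination) of those visits that have both in $X\cup\Q$. Each pair in $E$ comes from just one visit. Indeed, a strand is the origin of at most one visit and the destination of at most one visit, while a visit with origin $x\in X$ and destination $y\in X$ is the whole path of the arc $(x,y)$. So these visits witness that $S$ realizes $(X,E)$. By homogeneity, some segment $S^\star\subseteq B_b$ realizes $(X,E)$ as well, say by an injection $\psi$ and paths $P_{xy}$.

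\medskip\noindent\emph{Connecting $S^\star$ to the outside.}
For each strand $Q$, let $Q^{\vin}$ be the subpath of $Q^\circ$ that starts with the entry arc and ends at $\vin_{S^\star}(Q)$. Let $Q^{\vout}$ be the subpath of $Q^\circ$ that starts at $\vout_{S^\star}(Q)$ and ends with the exit arc.

For each $e\in A(H)$, choose \emph{pivots} $\lambda_e\in B_{b-1}$ and $\rho_e\in B_{b+1}$, so that all pivots are distinct and none lies in the first or last cell of these two segments. This is possible as $\ell\geq\|H\|+2$. By~\eqref{eq:far}, the \emph{pivot arcs of $e$}, namely
\[(u,\lambda_e),\quad(\lambda_e,s),\quad(\lambda_e,\rho_e),\quad(s,\rho_e),\quad(\rho_e,v)\qquad\text{for }u\in L,\ s\in S^\star,\ v\in R,\]
are arcs of $T$ that lie on no strand. They have no end in $B_1$, so they are also arcs of $T'$ and lie on no $Q^\circ$.

\medskip\noindent\emph{Rerouting.}
Consider a visit of $\phi(e)$ with origin $x$ and destination $y$. Let $u$ and $v$ be the vertices just before and after it on $\phi(e)$, if they exist. Replace the visit, together with the arc from $u$ and the arc to $v$, by a walk with the following beginning and ending:
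\[
\begin{cases}
\text{the vertex }\psi(x)&\text{if }x\in X,\\
\text{the path }Q^{\vin}&\text{if }x=Q\in\Q,\\
\text{the arc }(u,\lambda_e)&\text{if }x=\mathsf{L},
\end{cases}
\qquad\qquad
\begin{cases}
\text{the vertex }\psi(y)&\text{if }y\in X,\\
\text{the path }Q^{\vout}&\text{if }y=Q\in\Q,\\
\text{the arc }(\rho_e,v)&\text{if }y=\mathsf{R}.
\end{cases}
\]
Join the beginning to the ending by $P_{xy}$ if $x,y\in X\cup\Q$, and otherwise by a single pivot arc of $e$. Doing this for all visits turns $\phi(e)$ into a walk $W_e$ in $T'$. The map equal to $\psi$ on $X$ and to $\phi$ on $V(H)\setminus X$ is injective, and $W_e$ leads from the image of the tail of $e$ to the image of its head.

The walks are made of four mutually disjoint kinds of arcs: arcs of $\phi$ with no end in $S$, arcs of the paths $P_{xy}$, arcs of the paths $Q^{\vin}$ and $Q^{\vout}$, and pivot arcs. The paths $P_{xy}$, $Q^{\vin}$, $Q^{\vout}$ are pairwise arc-disjoint, and each is used for at most one visit. Different arcs of $H$ have different pivot arcs. Hence the walks $W_e$ are pairwise arc-disjoint.

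It remains to see that they avoid $F'$. Arcs of $\phi$ with no end in $S$ do so because they avoid $F$. Pivot arcs and arcs of $P_{xy}$ and $Q^{\vin}$ do so because they have an end in $B_{b-1}\cup B_b\cup B_{b+1}$. Finally, $Q^{\vout}$ is used only if $\phi$ uses the exit arc of $Q$. Then $Q$ is not broken, and as every arc of $Q^{\vout}$ has an end in $S$, none of them is in $F'$. Thus $H$ is immersed in $T'-F'$.
\end{proof}

The kernel applies the reduction rule until the tournament is small.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\coloneqq\ell(6k+4)^{p+1}$ and
\[g(k)\coloneqq(k+1)\bigl(2c(k+1)^2+1\bigr)\bigl((2n+1)^{2c+1}+1\bigr).\]
This is a polynomial in $k$ of degree $3+(p+1)(2c+1)$, with coefficients depending only on $H$. If $|T|<g(k)$, we return $(T,k)$. Otherwise we apply Lemma~\ref{lem:corridor}.

If it reports a negative instance, we take $k+1$ disjoint copies of $H$, subdivide every arc once, and complete the result arbitrarily to a tournament. This tournament has $(k+1)(|H|+\|H\|)\leq g(k)$ vertices and contains $k+1$ arc-disjoint models of $H$, so we return it with parameter $k$.

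If it finds a corridor of length $n$, we use Lemma~\ref{lem:homogeneous} to obtain homogeneous segments $B_1,\ldots,B_{6k+4}$ and apply the reduction rule. By Lemmas~\ref{lem:down} and~\ref{lem:up}, this gives an equivalent instance $(T',k)$ with $|T'|<|T|$, on which we repeat the procedure. There are at most $|T|$ rounds, each taking polynomial time. The output has at most $g(k)$ vertices, and $g(k)\leq C\cdot k^C$ for a constant $C$ depending only on~$H$.
\end{proof}

\end{document}
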